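\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{\times}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\eu}{\mathsf{eu}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ZH}{\mathsf{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title[Calogero--Moser and Namikawa hyperplanes]{A short proof that the
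Calogero--Moser and Namikawa hyperplanes coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy, Schedler and Thiel showed that, for a complex reflection group, the
parameters at which the number of Calogero--Moser families drops are exactly the
points of Namikawa's hyperplane arrangement. We give a short proof of their
theorem which uses neither symplectic leaves nor parabolic subgroups. The main
observation is that every proper Poisson ideal in the centre of a rational
Cherednik algebra at $t=0$ vanishes at a torus fixed point, as one sees by
differentiating the Euler element.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\setcounter{section}{1}

The purpose of this note is to simplify the proof of the main theorem of
\cite{BST}. That theorem compares two subsets of the parameter space of a rational
Cherednik algebra, one defined by birational geometry and the other by
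representation theory.

Let $\Gamma\subset \mathrm{GL}(\h)$ be a finite complex reflection group, let
$X=(\h\oplus\h^*)/\Gamma$, and fix a projective $\Q$-factorial terminalization
$\rho:Y\to X$. Namikawa \cite{Na11,Na15} deforms $\rho$ to a morphism
$\brho:\mc{Y}\to\mf{X}$ of Poisson varieties over $\mf{c}=H^2(Y;\C)$. His
arrangement is
\[
\mc{D}=\{\bk\in\mf{c}\mid \brho_\bk:\mc{Y}_\bk\to\mf{X}_\bk
\text{ is not an isomorphism}\}.
\]
By a theorem of Bellamy \cite{Be}, $\mf{X}_\bk$ is the Calogero--Moser space of
$\Gamma$ with parameter $\bk$. The torus $T=\Cs$, acting with opposite weights on
$\h$ and $\h^*$, has finitely many fixed points on $\mf{X}_\bk$. They label the
blocks of the restricted rational Cherednik algebra, that is, the
\emph{Calogero--Moser families} \cite{Go}. Write $N$ for the generic value of
$|\mf{X}_\bk^T|$, and put
\[
\mc{E}=\{\bk\in\mf{c}\mid |\mf{X}_\bk^T|<N\}.
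\]

\begin{thm}[Bellamy--Schedler--Thiel]\label{thm:main}
For every $\Gamma$ and every choice of $Y$, one has $\mc{D}=\mc{E}$.
\end{thm}

In particular $\mc{E}$ is a union of hyperplanes, which settles a question of
Bonnaf\'e and Rouquier \cite[Question 9.8.4]{BR}.

The only earlier proof known to us is the one in \cite{BST}, and we keep its plan.
One shows that
\begin{enumerate}
\item $\mc{Y}_\bk$ has exactly $N$ fixed points for every $\bk$;
\item if $\brho_\bk$ is not an isomorphism, then it has a positive-dimensional
fibre over some fixed point;
\item such a fibre contains at least two fixed points.
\end{enumerate}
We also start from the same two results, namely Namikawa's construction of
$\mc{Y}$, including its local triviality, and Bellamy's description of $\mf{X}$.
They are recalled as Theorems \ref{thm:Namikawa} and \ref{thm:Bellamy}. No result
of \cite{BST} is used.

Most of the work in \cite{BST} goes into (2). It is first proved, by comparing the
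symplectic leaves of $\mc{Y}_\bk$ and $\mf{X}_\bk$, that the locus over which
$\brho_\bk$ is not an isomorphism is a union of leaves. The image of each leaf
closure in $\h/\Gamma\times\h^*/\Gamma$ is then computed. This relies on the
finiteness of the set of leaves, on their labelling by parabolic subgroups, on
Martino's theorem on associated varieties of Poisson primes, and on the
classification of the leaves of $X$; see \cite[\S 2 and \S 4]{BST}. We need none of
this. The locus in question is cut out by the annihilator of the relative
differentials, which is a Poisson ideal by the Leibniz rule
(Lemma \ref{lem:exceptional}). Step (2) then follows from:

\begin{prop}\label{prop:intro}
Every proper Poisson ideal of $\C[\mf{X}_\bk]$ vanishes at a $T$-fixed point.
\end{prop}

The proof is a few lines of algebra. For (1), we average vector fields over a
circle instead of analysing the singular stratification of $\mc{Y}$. For (3), the
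two ends of an orbit in projective space replace the Bia\l ynicki-Birula
decomposition.

Proposition \ref{prop:intro} is equivalent to the statement, proved in
\cite[\S 4]{BST}, that each leaf closure contains a fixed point; what we contribute
is the argument. It may be seen as a Poisson counterpart of Ginzburg's Duflo
theorem for algebras with a commutative triangular structure \cite{Gi}, which is
proved by different methods. Our proof of (1) is an equivariant form of the
classical proof of Ehresmann's fibration theorem, and Lemma \ref{lem:exceptional}
is an instance of the familiar fact that Poisson modules have Poisson annihilators.

\section{Symplectic singularities}\label{sec:symp}

Varieties are irreducible, reduced and defined over $\C$, and fixed loci carry the
reduced structure. We use Zariski's main theorem in the following form: a proper
birational morphism onto a normal variety is an isomorphism over a neighbourhood of
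any point whose fibre is finite.

In this section $X$ may be any affine conic symplectic variety, with a projective
$\Q$-factorial terminalization $\rho:Y\to X$, and $\mf{c}=H^2(Y;\C)$. Let
$\bnu:\mc{Y}\to\mf{c}$ be the universal graded Poisson deformation of $Y$, and let
$\eta:\mf{X}\to\mf{c}$ be the pull-back to $\mf{c}$ of that of $X$. These are flat
families of normal varieties with normal total spaces, and $\mf{X}$ is affine. The
following is \cite[Theorem 5.5]{Na11}, in the form given in
\cite[\S 2, in particular Remark 10]{Na15}.

\begin{thm}[Namikawa]\label{thm:Namikawa}
The map $\rho$ extends to a projective Poisson morphism $\brho:\mc{Y}\to\mf{X}$
over $\mf{c}$. Moreover:
\begin{enumerate}
\item[(a)] $\brho_\bk$ is birational for all $\bk$, and is an isomorphism for
generic $\bk$.
\item[(b)] Each $y\in Y$ has a neighbourhood $U\subset\mc{Y}$, in the classical
topology, which is isomorphic over $\mf{c}$ to $(U\cap Y)\times\Delta$ for some
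polydisc $\Delta\subset\mf{c}$ about $0$.
\end{enumerate}
\end{thm}

\subsection{$T$-actions}

We first record why torus actions pass from $\mf{X}$ to $\mc{Y}$.

\begin{lem}\label{lem:lift}
An action of a torus $G$ on $\mf{X}$ lifts to $\mc{Y}$, and there is an equivariant
closed embedding $\mc{Y}\hookrightarrow\mf{X}\times\mathbb{P}(M)$ over $\mf{X}$ for
some finite-dimensional $G$-module $M$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:Namikawa}(a), the exceptional locus of $\brho$ lies over a
proper closed subset of $\mf{c}$ and contains no fibre of $\bnu$. So it has
codimension at least two. Hence, if $L$ is an ample divisor on $\mc{Y}$ and
$D=\brho_*L$, then
\[
\mc{Y}=\Proj R,\qquad
R=\bigoplus_{m\ge0}H^0(\mc{Y},mL)=\bigoplus_{m\ge0}H^0(\mf{X},mD).
\]
Every Weil divisor on a normal $G$-variety is linearly equivalent to an invariant
one \cite[Theorem 1]{FMSS}. We may therefore take $D$ invariant, and then $G$ acts
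rationally on $R$. After passing to a multiple of $L$, the algebra $R$ is generated
over $R_0=\C[\mf{X}]$ by a finite-dimensional submodule $M^*\subset R_1$.
\end{proof}

Suppose now that $T\times\Cs$ acts on $\mf{X}$, where $T$ is a one-dimensional
torus, and that:
\begin{itemize}
\item $\eta$ is equivariant, with $T$ acting trivially on $\mf{c}$ and $\Cs$ acting
by a non-trivial character;
\item the morphism $\mf{X}^T\to\mf{c}$ is finite.
\end{itemize}
Lift the action to $\mc{Y}$, and let $N$ be the generic value of $|\mf{X}_\bk^T|$.

\begin{prop}\label{prop:count}
For every $\bk\in\mf{c}$, one has $|\mc{Y}_\bk^T|=N$.
\end{prop}

\begin{proof}
Put $F=\mc{Y}^T$. This is closed in $\brho^{-1}(\mf{X}^T)$, so $\bnu|_F$ is proper.
By Theorem \ref{thm:Namikawa}(a), $|F_\bk|=N$ for generic $\bk$. We work in the
classical topology, and claim that $\bnu|_F$ is a local homeomorphism at each
$y\in F_0$.

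Let $t_1,\dots,t_r$ be linear coordinates on $\mf{c}$, viewed also as functions on
$\mc{Y}$. Theorem \ref{thm:Namikawa}(b) provides holomorphic vector fields $\xi_i$
near $y$ with $\xi_i(t_j)=\delta_{ij}$. The compact circle $S^1\subset T$ fixes $y$
and the functions $t_j$. Shrinking to an $S^1$-stable neighbourhood of $y$ and
averaging, we may assume that the $\xi_i$ are $S^1$-invariant.

A holomorphic vector field on a complex space, singular or not, has a unique local
flow \cite{Ka}. The flow $\phi_i^s$ of $\xi_i$ commutes with $S^1$, so it preserves
$\mc{Y}^{S^1}=F$. It adds $s$ to $t_i$ and leaves the other $t_j$ unchanged.
Therefore
\[
(z,\bk)\longmapsto \phi_r^{t_r(\bk)}\circ\dots\circ\phi_1^{t_1(\bk)}(z)
\]
is a homeomorphism, over $\mf{c}$, from a neighbourhood of $(y,0)$ in
$F_0\times\mf{c}$ onto a neighbourhood of $y$ in $F$. Its inverse runs the flows
backwards, in the opposite order. In particular a neighbourhood of $y$ in $F_0$
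injects into $F_\bk$ for all small $\bk$. Taking $\bk$ generic shows that $y$ is
isolated in $F_0$, and the claim follows.

Being compact and discrete, $F_0$ is finite. Choose disjoint open neighbourhoods in
$F$ of its points, each mapped homeomorphically onto a neighbourhood of
$0\in\mf{c}$. By properness they cover $F_\bk$ when $\bk$ is small, and then
$|F_\bk|=|F_0|$. Since $\Cs$ preserves $F$ and rescales $\bk$, this equality holds
for all $\bk$. The common value is $N$.
\end{proof}

\subsection{The exceptional locus}

Let $B_\bk\subset\mf{X}_\bk$ be the set of points over which $\brho_\bk$ has a
positive-dimensional fibre. By Zariski's main theorem, all other fibres are single
points, and
\begin{equation}\label{eq:DB}
\bk\in\mc{D}\iff B_\bk\neq\emptyset .
\end{equation}

\begin{lem}\label{lem:exceptional}
The set $B_\bk$ is the zero set of a Poisson ideal of $\C[\mf{X}_\bk]$.
\end{lem}

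\begin{proof}
Let $\Omega=\Omega_{\mc{Y}_\bk/\mf{X}_\bk}$ be the sheaf of relative K\"ahler
differentials, and let
\[
I=\{g\in\C[\mf{X}_\bk]\mid g\,\Omega=0\}.
\]
If $x\notin B_\bk$, then $\brho_\bk$ is an isomorphism over some principal open set
$\{g\neq0\}$ containing $x$. A power of $g$ kills the coherent sheaf $\Omega$, so
$I$ does not vanish at $x$. Conversely, if $I$ does not vanish at $x$, then
$\Omega$ is zero along $\brho_\bk^{-1}(x)$, and this fibre is finite. Thus $B_\bk$
is the zero set of $I$.

For $f\in\C[\mf{X}_\bk]$, the derivation $\xi=\{\brho_\bk^*f,-\}$ of
$\mc{O}_{\mc{Y}_\bk}$ preserves $\brho_\bk^*\C[\mf{X}_\bk]$, because $\brho_\bk$ is
Poisson. So the Lie derivative $L_\xi(u\,dv)=\xi(u)\,dv+u\,d\xi(v)$ is well defined
on $\Omega$. For $g\in I$ and any local section $\omega$ of $\Omega$,
\[
\{f,g\}\,\omega=L_\xi(g\,\omega)-g\,L_\xi(\omega)=0 .
\]
Hence $\{f,g\}\in I$.
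\end{proof}

\section{Rational Cherednik algebras}\label{sec:cherednik}

We return to $X=(\h\oplus\h^*)/\Gamma$. Let $\mc{S}$ be the set of reflections in
$\Gamma$. For $s\in\mc{S}$ choose $\alpha_s\in(1-s)\h^*$ and
$\alpha_s^\vee\in(1-s)\h$ with $\langle\alpha_s,\alpha_s^\vee\rangle=1$, and define
$\lambda_s\neq1$ by $s(\alpha_s)=\lambda_s\alpha_s$. Given a conjugation invariant
function $\bk:\mc{S}\to\C$, the \emph{rational Cherednik algebra} $\HH_{t,\bk}$ is
generated over $\C[t]$ by $\Gamma$, $\h^*$ and $\h$. Here $\Gamma$ acts on $\h^*$
and $\h$ by conjugation, and
\[
[x,x']=[y,y']=0,\qquad
[y,x]=t\langle x,y\rangle+\sum_{s\in\mc{S}}\bk(s)
\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle\,s
\]
for $x,x'\in\h^*$ and $y,y'\in\h$. The centre $\ZH_\bk$ of
$\HH_{0,\bk}=\HH_{t,\bk}/(t)$ has the Poisson bracket
$\{z,z'\}=t^{-1}[\tilde z,\tilde z']\bmod t$, where $\tilde z,\tilde z'$ are any
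lifts. Treating the values of $\bk$ as indeterminates gives a Poisson algebra $\ZH$
over $\C[\mf{c}']$, with specializations $\ZH_\bk$, where $\mf{c}'$ is the space of
all such functions $\bk$. See \cite{EG,BR} for these constructions.

\begin{thm}[{Bellamy \cite[Theorem 1.4]{Be}}]\label{thm:Bellamy}
There is a linear isomorphism $\mf{c}\simeq\mf{c}'$ and, over it, an isomorphism of
Poisson varieties $\mf{X}\simeq\Spec\ZH$.
\end{thm}

We make these identifications from now on. The relations are homogeneous for two
gradings, in which $(\h^*,\h,\mf{c}^*,\Gamma)$ have degrees $(-1,1,0,0)$ and
$(1,1,2,0)$ respectively. These define the action of $T\times\Cs$ on $\mf{X}$.

\subsection{Fixed points}

Let $P=\C[\h]^\Gamma\otimes\C[\h^*]^\Gamma$, graded by total polynomial degree, and
let $P_+$ be its ideal of elements without constant term. The algebra $\ZH$
contains $\C[\mf{c}]\otimes P$ and is a finite module over it; see
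\cite[Proposition 4.15]{EG} and \cite[\S 3]{Go}. The resulting finite morphism
\[
\Upsilon:\mf{X}\longrightarrow\mf{c}\times\h/\Gamma\times\h^*/\Gamma
\]
is $T$-equivariant. The fixed locus of the target is $\mf{c}\times\{0\}$, and the
connected group $T$ acts trivially on any finite stable set. Hence
\begin{equation}\label{eq:fixed}
\mf{X}^T=\Upsilon^{-1}(\mf{c}\times\{0\}).
\end{equation}
In particular $\mf{X}^T$ is finite over $\mf{c}$, so the hypotheses of
Proposition \ref{prop:count} hold.

For dual bases $x_i$ of $\h^*$ and $y_i$ of $\h$, the \emph{Euler element}
\[
\eu=\sum_i x_iy_i+\sum_{s\in\mc{S}}\frac{\bk(s)}{1-\lambda_s}\,s\ \in\HH_{t,\bk}
\]
commutes with $\Gamma$, and the relations give $[\eu,x]=tx$ and $[\eu,y]=-ty$. It
therefore defines an element of $\ZH_\bk$. For homogeneous $a,a'\in\C[\h]^\Gamma$
and $b,b'\in\C[\h^*]^\Gamma$, the definition of the bracket shows that
\begin{equation}\label{eq:brackets}
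\{a,a'\}=\{b,b'\}=0,\qquad \{\eu,a\}=\deg(a)\,a,\qquad \{\eu,b\}=-\deg(b)\,b,
\end{equation}
where $\deg$ is the polynomial degree.

\subsection{Proof of Proposition \ref{prop:intro}}

Let $I\subsetneq\ZH_\bk$ be a Poisson ideal and $\mf{p}$ a minimal prime over $I$.
In a Noetherian $\Q$-algebra, a derivation that preserves an ideal preserves the
minimal primes over it \cite[Theorem 1]{Se}. So $\mf{p}$ is Poisson, and the
fraction field $K$ of $\ZH_\bk/\mf{p}$ inherits the bracket.

Choose homogeneous generators $a_i$ of $\C[\h]^\Gamma$ and $b_j$ of
$\C[\h^*]^\Gamma$. We use the same letters for their images in $K$. The field $K$
is a finite, hence separable, extension of the subfield that they generate. So
their differentials span $\Omega_{K/\C}$, and
\[
d\,\eu=\sum_i u_i\,da_i+\sum_j v_j\,db_j
\]
for some $u_i,v_j\in K$. Since the bracket is a derivation in each argument, we get
\[
\{\eu,-\}=\xi+\zeta,\qquad\text{where}\quad
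\xi=\sum_i u_i\{a_i,-\},\quad \zeta=\sum_j v_j\{b_j,-\}.
\]
By \eqref{eq:brackets}, $\xi$ kills every $a_i$ and $\zeta$ kills every $b_j$. The
derivation $\theta=\zeta-\xi$ of $K$ therefore satisfies
\[
\theta(a_i)=\{\eu,a_i\}=\deg(a_i)\,a_i,\qquad
\theta(b_j)=-\{\eu,b_j\}=\deg(b_j)\,b_j .
\]
In other words, the map $P\to K$ intertwines $\theta$ with the operator that
multiplies a homogeneous element of $P$ by its degree. The kernel $\mf{p}\cap P$ is
stable under this operator, so it is a homogeneous ideal. It is proper, and hence
contained in $P_+$. By lying over for the finite extension
$P/(\mf{p}\cap P)\subset\ZH_\bk/\mf{p}$, some maximal ideal of $\ZH_\bk$ contains
both $\mf{p}$ and $P_+$. By \eqref{eq:fixed}, it is a $T$-fixed point. \qed

\begin{remark}
The argument shows that the image of a closed Poisson subvariety in
$\h/\Gamma\times\h^*/\Gamma$ is a cone, even though the corresponding dilations do
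not act on $\mf{X}_\bk$ in general. Apart from \eqref{eq:brackets}, it uses only
the finiteness of $\ZH_\bk$ over $P$.
\end{remark}

\section{The equality $\mc{E}=\mc{D}$}\label{sec:equality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\bk\in\mf{c}$. For $x\in\mf{X}_\bk^T$, let $m(x)$ be the number of fixed
points in $\brho_\bk^{-1}(x)$. Fixed points map to fixed points, so
Proposition \ref{prop:count} gives
\begin{equation}\label{eq:sum}
N=\sum_{x\in\mf{X}_\bk^T}m(x).
\end{equation}
If $x\notin B_\bk$, then the fibre is one point and $m(x)=1$. If $x\in B_\bk$, then
by Lemma \ref{lem:lift} the fibre is an infinite, closed, $T$-stable subset of
$\mathbb{P}(M)$. Since $m(x)$ is finite, the fibre contains a point $[v]$ that is
not fixed. The components of $v$ of lowest and of highest weight are then two
distinct fixed points in the closure of $T\cdot[v]$. So $m(x)\ge2$.

It follows from \eqref{eq:sum} that $|\mf{X}_\bk^T|<N$ if and only if $B_\bk$
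contains a fixed point. By Lemma \ref{lem:exceptional} and
Proposition \ref{prop:intro}, this happens if and only if $B_\bk\neq\emptyset$. By
\eqref{eq:DB}, that is the condition $\bk\in\mc{D}$.
\end{proof}

As in \cite{BST}, what Namikawa proved about $\mc{D}$
\cite[Main Theorem, Remarks 9 and 10]{Na15} now applies to $\mc{E}$.

\begin{cor}
The set $\mc{E}$ is a finite union of hyperplanes defined over $H^2(Y;\Q)$, and it
is stable under Namikawa's Weyl group.
\end{cor}

\begin{example}
Let $\Gamma$ be cyclic of order $\ell$, acting on $\h=\C$. In suitable linear
coordinates $\kappa_i$ on $\mf{c}$, with $\sum_i\kappa_i=0$, the space $\mf{X}_\bk$
is the surface $ab=\prod_{i=1}^{\ell}(z-\kappa_i)$, and $\mc{Y}_\bk$ is its minimal
resolution. The fixed points of $\mf{X}_\bk$ are the points $(0,0,\kappa_i)$, so
$N=\ell$. Over a root of multiplicity $m$ lies a chain of $m-1$ projective lines,
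which contains $m$ fixed points. Thus \eqref{eq:sum} says that the multiplicities
add up to $\ell$. Both $\mc{D}$ and $\mc{E}$ are the union of the hyperplanes
$\kappa_i=\kappa_j$ for $i\neq j$.
\end{example}

\end{document}
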